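\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Dh}{\Diamond_h}
\newcommand{\Dv}{\Diamond_v}
\newcommand{\Bh}{\Box_h}
\newcommand{\Bv}{\Box_v}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\Kf}{\mathsf{K4}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\Ax}{\mathcal A}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{The finite model property of expanding products\\ and of commuting transitive modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product of two modal logics, each either $\Kf$ or $\Sf$, is axiomatized over their fusion by three formulas: left commutativity, right commutativity and the Church--Rosser axiom. It is known to be undecidable.

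We show that every proper subset of these three axioms gives a decidable logic with the finite model property. In particular, this holds for the expanding products $(\Kf\times\Kf)^{\mathsf e}$ and $(\Sf\times\Sf)^{\mathsf e}$, and for the logic of two commuting transitive relations. It follows that the dynamic topological logic of `interior' and `henceforth' is finitely axiomatizable and decidable when time may be an arbitrary monoid.

When two of the axioms are present, the finite models admit no multiply recursive size bound. Adding the tangled closure to $(\Sf\times\Sf)^{\mathsf e}$ makes it undecidable.
\end{abstract}

\section{Introduction}

Two interacting transitive modalities are hard to reason about. Dynamic Topological Logic ($\mathcal{DTL}$), where they stand for space and time, is undecidable \cite{konev}, and Fern\'andez-Duque showed that it is not finitely axiomatizable \cite{nonfin}. At the end of that paper he proposes studying the products of modal logics whose models resemble those of $\mathcal{DTL}$, and asks whether they would benefit from polyadic operators.

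The basic examples are $\Kf\times\Kf$ and $\Sf\times\Sf$. They are axiomatized by adding to their components the formulas
\[\LC:\ \Dv\Dh p\to\Dh\Dv p,\quad \RC:\ \Dh\Dv p\to\Dv\Dh p,\quad \CR:\ \Dv\Bh p\to\Bh\Dv p,\]
and Gabelaia, Kurucz, Wolter and Zakharyaschev proved them undecidable \cite{products}. Omitting $\RC$ gives the {\em expanding products} $(\Kf\times\Kf)^{\mathsf e}$ and $(\Sf\times\Sf)^{\mathsf e}$, which correspond to continuous dynamics. The same authors proved that expanding products are decidable over finite flows of time \cite{expanding}. To our knowledge, the decision problem without this restriction has remained open for the twenty years since. The same goes for the logic obtained by omitting $\CR$, that of two commuting transitive relations.

We solve both problems. In fact, {\em every} proper subset of $\{\LC,\RC,\CR\}$ gives a decidable logic with the finite model property (Theorem \ref{main}), so the undecidability theorem of \cite{products} needs each of its three axioms. As a consequence we obtain finitely axiomatizable, decidable dynamic topological logics of monoid actions. We also show that the polyadic variant of $(\Sf\times\Sf)^{\mathsf e}$ is undecidable.

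\subsection{Previous work}

The axiomatization of products is due to Gabbay and Shehtman \cite{gs}, and that of expanding products to Kurucz and Zakharyaschev \cite{kz}; see \cite{mdml} for background and \cite{cfjs} for recent completeness results. $\mathcal{DTL}$ was introduced in \cite{kmints} and axiomatized, using the tangled closure, in \cite{dtlaxiom}.

Kruskal's theorem and lossy channel machines were brought into this area in \cite{kwz,expanding}. There, Kruskal's theorem bounds the length of a finite flow of time. It has recently been applied to the intuitionistic modal logics $\mathsf{IK4}$ and $\mathsf{IS4}$ \cite{piazza,gkms,fineselection} (see also \cite{is4}), and these works are the closest to ours. Their frames satisfy $\LC$ and $\CR$, but their formulas define only sets which are upward closed for one of the relations. We have no such restriction. We use Kruskal's theorem to choose a filtration in one case, and to select finitely many maximal points, in the spirit of Fine \cite{fine}, in the other.

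\subsection{Layout of the paper}

Sections \ref{secax} and \ref{sectrees} review the logics and the facts about trees that we need. Section \ref{secexp} constructs finite models in the absence of $\RC$, and Section \ref{seccom} in the absence of $\CR$. Section \ref{secmain} combines these into the main theorem, which Section \ref{secdtl} applies to topological dynamics. Finally, Section \ref{seclow} gives lower bounds and treats the tangled closure.

\section{The commutation axioms}\label{secax}

Formulas are built from propositional variables using $\neg,\wedge,\Dh,\Dv$; the duals of the diamonds are $\Bh,\Bv$. A {\em frame} is a triple $\langle W,R,S\rangle$, where $R$ and $S$ are {\em transitive} relations interpreting $\Dh$ and $\Dv$, respectively. A {\em model} is a frame with a valuation. The three axioms correspond to the following conditions:
\begin{description}
\item[$\LC$] if $xSyRz$, there is $u$ with $xRuSz$;
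\item[$\RC$] if $xRySz$, there is $u$ with $xSuRz$;
\item[$\CR$] if $xSy$ and $xRx'$, there is $y'$ with $yRy'$ and $x'Sy'$.
\end{description}
Exchanging $R$ and $S$ exchanges $\LC$ and $\RC$, and leaves $\CR$ unchanged.

\begin{definition}
Fix $\mathsf L_h,\mathsf L_v\in\{\Kf,\Sf\}$. For $\Ax\subseteq\{\LC,\RC,\CR\}$, let $\Lambda(\Ax)$ be the least normal bimodal logic containing $\mathsf L_h$ for $\Dh$, $\mathsf L_v$ for $\Dv$, and $\Ax$.
\end{definition}

All of these axioms are Sahlqvist formulas. Hence $\Lambda(\Ax)$ is complete for the frames which satisfy $\Ax$ and are reflexive in each $\Sf$ component \cite{black}.

An {\em expanding frame} consists of a transitive relation $\lhd$ on a set of {\em times} and, for each time $w$, a transitive structure $\langle D_w,S_w\rangle$, its {\em column}. If $w\lhd w'$, the column at $w$ must be a substructure of that at $w'$. This gives a frame on the pairs $(w,x)$ with $x\in D_w$, where $(w,x)R(w',x)$ if $w\lhd w'$ and $(w,x)S(w,y)$ if $xS_wy$. The {\em expanding product} $(\mathsf L\times\mathsf L')^{\mathsf e}$ is the logic of the expanding frames whose times form an $\mathsf L$-frame and whose columns are $\mathsf L'$-frames.

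\begin{theorem}\label{known}\
\begin{enumerate}
\item $\Lambda(\{\LC,\CR\})=(\mathsf L_h\times\mathsf L_v)^{\mathsf e}$ {\em \cite{kz,mdml}}.
\item $\Lambda(\{\LC,\RC,\CR\})$ is undecidable and lacks the finite model property {\em \cite{products}}.
\end{enumerate}
\end{theorem}

Finite expanding frames do not suffice for $(\Sf\times\Sf)^{\mathsf e}$. The formula $\Bh\Dv(p\wedge\Dh\Bh\neg p)$ is satisfiable over $\langle\omega,\leq\rangle$, by adding a new point at each time, but it fails if a final cluster of times can be reached. Our finite models will therefore be based on arbitrary frames for the logic.

Below, $\Sigma$ is a finite set of formulas closed under subformulas. The {\em type} $\tp(x)$ of a point is the set of formulas of $\Sigma$ true at $x$.

\begin{definition}
A {\em $\Sigma$-replica} of a model $\mathfrak M$ is a finite model which realizes exactly the same types as $\mathfrak M$.
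\end{definition}

\section{Trees and well-quasi-orders}\label{sectrees}

A {\em tree} is a finite strict partial order with a least element, in which the predecessors of each node form a chain. A {\em homomorphism} from a tree $T$ to a transitive structure $\langle W,S\rangle$ is a map $e$ such that $u<v$ implies $e(u)Se(v)$. It suffices to check this when $u$ is the parent of $v$. For labelled trees, write $s\preccurlyeq t$ if there is a label-preserving homomorphism from $s$ to $t$. It need not preserve the root.

A preorder is a {\em well-quasi-order} (wqo) if every infinite sequence has terms $a_i\preccurlyeq a_j$ with $i<j$. We use the following consequence of Kruskal's theorem \cite{kruskal}.

\begin{theorem}\label{krus}
The trees with labels in a given finite set form a wqo under $\preccurlyeq$.
\end{theorem}

For finite sets of such trees, put $F\preccurlyeq F'$ if each member of $F$ is $\preccurlyeq$ some member of $F'$. This is also a wqo, as one sees by joining the trees of each set under a root with a new label.

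\begin{lemma}\label{wqo}
In a wqo,
\begin{enumerate}
\item every upward closed set is the upward closure of a finite set;
\item there is no infinite strictly descending chain of downward closed sets;
\item every downward closed set is a finite union of directed downward closed sets.
\end{enumerate}
\end{lemma}

\proof
All three facts are standard. For the third, take a minimal counterexample $D$, using the second. It is non-empty and not directed, so it contains $a,b$ with no common upper bound in $D$. Then $D$ is the union of the smaller downward closed sets $\{x\in D:a\not\preccurlyeq x\}$ and $\{x\in D:b\not\preccurlyeq x\}$, a contradiction.
\endproof

\section{Finite models for expanding products}\label{secexp}

In this section we fix $\Ax\subseteq\{\LC,\CR\}$ and a model $\mathfrak M$ whose frame $\langle W,R,S\rangle$ satisfies $\Ax$. We first make $S$ finite, ignoring $R$ but taking care not to create new trees. We then define a new horizontal relation on the result.

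Trees in this section are labelled by subsets of $\Sigma$. Such a tree {\em occurs} in a labelled transitive structure if it has a label-preserving homomorphism into it, and {\em occurs at $x$} if there is one sending the root to $x$. We regard $\langle W,S\rangle$ as labelled by $\tp$.

\begin{lemma}\label{skeleton}
There is a finite transitive structure $\langle K,S_K\rangle$ with a labelling $\ell$ such that
\begin{enumerate}
\item[(a)] the same trees occur in $\langle K,S_K\rangle$ as in $\langle W,S\rangle$;
\item[(b)] for $\Dv\psi\in\Sigma$, we have $\Dv\psi\in\ell(k)$ if and only if $\psi\in\ell(m)$ for some $m$ with $kS_Km$;
\item[(c)] any two distinct $S_K$-predecessors of a point are $S_K$-comparable.
\end{enumerate}
\end{lemma}

\proof
The trees which do not occur in $\langle W,S\rangle$ form an upward closed set. By Theorem \ref{krus} and Lemma \ref{wqo}, it is the upward closure of a finite set $\mathcal F$. Let $\mathcal G\supseteq\mathcal F$ be a finite set which contains all one-node trees and is closed under immediate subtrees. Define
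\[G(x)=\{t\in\mathcal G: t\text{ occurs at some $y$ with }xSy\}.\]
A tree $t\in\mathcal G$ occurs at $x$ if and only if its root is labelled $\tp(x)$ and its immediate subtrees belong to $G(x)$.

Let $K_0$ be the finite quotient of $W$ which identifies points agreeing on $\tp$ and $G$. Label $[x]$ by $\tp(x)$, and let $S_0$ be the transitive closure of the image of $S$. Whenever $[x]S_0[y]$,
\begin{equation}\label{filt}
G(y)\subseteq G(x),\text{ and every $t\in\mathcal G$ occurring at $y$ belongs to $G(x)$.}
\end{equation}
Indeed, this holds when $xSy$, depends only on $[x]$ and $[y]$, and is a transitive condition.

Applying (\ref{filt}) to one-node trees gives the right-to-left half of (b) for $K_0$, and the other half is clear. By (\ref{filt}) and induction on $t\in\mathcal G$, if $t$ occurs at $[x]$ then it occurs at $x$. Thus no member of $\mathcal F$ occurs in $K_0$, and every tree occurring in $K_0$ occurs in $W$. The quotient map gives the converse, so $K_0$ satisfies (a).

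To obtain (c) we unravel. A {\em cluster} is a class of the relation `equal or mutually related'. Let $K$ consist of the pairs $(c,k)$, where $c$ is a strictly ascending sequence of clusters of $K_0$ and $k$ lies in its last cluster. Give $(c,k)$ the label of $k$, and put $(c,k)S_K(c',k')$ if $c$ is an initial segment of $c'$, possibly all of it, and $kS_0k'$. This structure is finite and transitive, and satisfies (c). The projection onto $K_0$ is a surjective bounded morphism, so (b) is preserved. So is (a), since a homomorphism from a tree to $K_0$ lifts to $K$ node by node, starting at the root.
\endproof

By (a) for one-node trees, the labels of $K$ are exactly the types realized in $\mathfrak M$. For types $a,b$, write $a\leadsto b$ if, for all $\Dh\psi\in\Sigma$, we have $\Dh\psi\in a$ whenever $\psi\in b$ or $\Dh\psi\in b$. This relation is transitive, and $xRy$ implies $\tp(x)\leadsto\tp(y)$.

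\begin{definition}
A {\em probe at $k\in K$} is a triple $\langle T,u,e\rangle$, where $T$ is a tree, $u\in T$, and $e:T\to K$ is a homomorphism with $e(u)=k$. It is {\em admissible} if
\begin{enumerate}
\item either $\LC\in\Ax$ or $u$ is the root of $T$, and
\item either $\CR\in\Ax$ or $T$ is a chain with greatest element $u$.
\end{enumerate}
It {\em moves to $k'$} if there is a homomorphism $g:T\to K$ such that $g(u)=k'$ and $\ell(e(v))\leadsto\ell(g(v))$ for all $v\in T$.

We put $kR_Kk'$ if every admissible probe at $k$ moves to $k'$.
\end{definition}

In the principal case, $\Ax=\{\LC,\CR\}$, every probe is admissible. The purpose of (c) is to allow all probes at a point to be tested at once.

\begin{lemma}\label{universal}
For each $k\in K$ there is an admissible probe $P_k$ at $k$ such that $kR_Kk'$ whenever $P_k$ moves to $k'$.
\end{lemma}

\proof
We first define the {\em amalgam} of two probes $\langle T_i,u_i,e_i\rangle$ at $k$, where $i=1,2$. Let $B_i$ be the chain of strict predecessors of $u_i$. Take the disjoint union of $B_1$ and $B_2$, and identify $v_1\in B_1$ with $v_2\in B_2$ whenever $e_1(v_1)=e_2(v_2)$ is an irreflexive point. By (c), the clusters containing the images of these nodes are linearly ordered. Sort the nodes by these clusters. Within a reflexive cluster, list the nodes of $B_1$ in their own order and then those of $B_2$.

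On top of the resulting chain put a node $u$, representing both $u_1$ and $u_2$. Finally, add all remaining nodes of $T_1$ and $T_2$, each keeping its parent. We obtain a tree $T$ on which $e=e_1\cup e_2$ is a homomorphism, so $\langle T,u,e\rangle$ is a probe at $k$.

The natural maps $T_i\to T$ are homomorphisms. Hence, if the amalgam moves to $k'$, so do both of the given probes. Moreover, the amalgam of two admissible probes is admissible.

Now, for each $k'$ such that $kR_Kk'$ fails, choose an admissible probe at $k$ which does not move to $k'$. Let $P_k$ be the result of amalgamating these finitely many probes with the one-node probe at $k$.
\endproof

\begin{lemma}\label{isframe}
$\langle K,R_K,S_K\rangle$ is a frame satisfying $\Ax$.
\end{lemma}

\proof
Suppose that $kR_Kk'R_Kk''$, and let $\langle T,u,e\rangle$ be an admissible probe at $k$. It moves to $k'$ by some $g$. Then $\langle T,u,g\rangle$ is an admissible probe at $k'$, so it moves to $k''$. Since $\leadsto$ is transitive, the first probe also moves to $k''$. Thus $R_K$ is transitive.

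Suppose that $\CR\in\Ax$, $kS_Km$ and $kR_Kk'$. Consider the two-node probe at $m$ whose root $w$ is sent to $k$ and whose other node is distinguished. Let $\langle T,u,e\rangle$ be its amalgam with $P_m$. Then $\langle T,w,e\rangle$ is a probe at $k$. It is admissible, for if $\LC\notin\Ax$ then $w$ is the root of $T$. Hence it moves to $k'$ by some $g$. Put $m'=g(u)$. Since $w<u$, we have $k'S_Km'$. The same $g$ shows that $P_m$ moves to $m'$, so $mR_Km'$.

Suppose that $\LC\in\Ax$ and $mS_KkR_Kk'$. Give the distinguished node $u$ of $P_m$ a new child $w$, sent to $k$. With $w$ distinguished, this is an admissible probe at $k$, so it moves to $k'$ by some $g$. Then $g(u)S_Kk'$, and $P_m$ moves to $g(u)$, so $mR_Kg(u)$.
\endproof

\begin{prop}\label{propexp}
If $\Ax\subseteq\{\LC,\CR\}$, every model satisfying $\Ax$ has a $\Sigma$-replica satisfying $\Ax$.
\end{prop}

\proof
On the frame of Lemma \ref{isframe}, make $p$ true at $k$ when $p\in\ell(k)$. We show by induction that each formula of $\Sigma$ is true at $k$ if and only if it belongs to $\ell(k)$. The Boolean cases are clear, and the case of $\Dv$ is Lemma \ref{skeleton}(b).

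Let $\Dh\psi\in\Sigma$. If $kR_Kk'$, the one-node probe gives $\ell(k)\leadsto\ell(k')$. Thus $\psi\in\ell(k')$ implies $\Dh\psi\in\ell(k)$.

Conversely, suppose that $\Dh\psi\in\ell(k)$, and write $P_k=\langle T,u,e\rangle$. By Lemma \ref{skeleton}(a), there is a homomorphism $v\mapsto x_v$ from $T$ to $\langle W,S\rangle$ with $\tp(x_v)=\ell(e(v))$. Choose $y_u$ satisfying $\psi$ with $x_uRy_u$. We extend this to a homomorphism $v\mapsto y_v$ with $x_vRy_v$ for all $v$. First go down from $u$ to the root, applying $\LC$ at each step. Then reach each remaining node from its parent, applying $\CR$. Since $P_k$ is admissible, only conditions in $\Ax$ are used.

By Lemma \ref{skeleton}(a) again, there is a homomorphism $g:T\to K$ with $\ell(g(v))=\tp(y_v)$. So $P_k$ moves to $g(u)$, whence $kR_Kg(u)$, and $\psi\in\ell(g(u))$.
\endproof

\section{Finite models for commuting relations}\label{seccom}

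Say that $R$ and $S$ {\em commute} if $\LC$ and $\RC$ both hold. Here the past of a point contains rectangular grids, and labelled grids are not well-quasi-ordered. However, the information that a point passes on to its successors can still be described by trees.

We begin with a model $\mathfrak M$ in which $R$ and $S$ are commuting {\em preorders}. View it as a first-order structure, with a predicate for each variable in $\Sigma$. An elementary extension realizes the same types and satisfies the same frame conditions, so we may assume that $\mathfrak M$ is $\omega$-saturated. Put
\[H(x)=\{\Dh\psi\in\Sigma:\Dh\psi\notin\tp(x)\},\qquad V(x)=\{\Dv\psi\in\Sigma:\Dv\psi\notin\tp(x)\}.\]
Then $H$ increases along $R$ and $V$ increases along $S$.

\begin{definition}
A {\em history} is a tree labelled by pairs $(h,A)$ or $(v,A)$, where $A\subseteq\Sigma$. If $t$ has immediate subtrees $t_1,\ldots,t_n$, we define $\val t\subseteq W$ as follows.
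\begin{enumerate}
\item If the root is labelled $(h,A)$, then $x\in\val t$ when there is $y\in\bigcap_i\val{t_i}$ with $ySx$ and $A\subseteq H(y)$.
\item If the root is labelled $(v,A)$, then $x\in\val t$ when there is $y\in\bigcap_i\val{t_i}$ with $yRx$ and $A\subseteq V(y)$.
\end{enumerate}
An empty intersection is $W$. We let $\Gamma(x)=\{t:x\in\val t\}$.
\end{definition}

Each $\val t$ is first-order definable. Note that a step back along either relation tests only information which increases along the other. This is the reason for the next lemma.

\begin{lemma}\label{hist}\
\begin{enumerate}
\item If $xRx'$ or $xSx'$, then $\Gamma(x)\subseteq\Gamma(x')$.
\item $\Gamma(x)$ is downward closed under $\preccurlyeq$.
\end{enumerate}
\end{lemma}

\proof
For the first claim, we show by induction that $\val t$ is closed under both kinds of successor. By symmetry, assume that the root is labelled $(h,A)$, and let $y$ witness $x\in\val t$. If $xSx'$, then $y$ also witnesses $x'\in\val t$. If $xRx'$, then $\LC$ gives $y'$ with $yRy'Sx'$. We have $A\subseteq H(y')$, and $y'\in\bigcap_i\val{t_i}$ by induction. So $y'$ witnesses $x'\in\val t$.

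It follows that $\val t\subseteq\val{t_i}$ for every immediate subtree $t_i$. We now show by induction on $t$ that $s\preccurlyeq t$ implies $\val t\subseteq\val s$. If the homomorphism does not preserve the root, then $s\preccurlyeq t_i$ for some $i$, and $\val t\subseteq\val{t_i}\subseteq\val s$. Otherwise the roots have the same label, and each immediate subtree of $s$ is $\preccurlyeq$ some $t_i$. By induction, a witness for $x\in\val t$ is then a witness for $x\in\val s$.
\endproof

Say that $y$ {\em dominates} $x$ if $\tp(x)=\tp(y)$ and $\Gamma(x)\subseteq\Gamma(y)$.

\begin{lemma}\label{dominate}
If $Y\subseteq W$ is definable with parameters, there is a finite set $B(Y)\subseteq Y$ such that every point of $Y$ is dominated by a point of $B(Y)$.
\end{lemma}

\proof
There are finitely many types, so we may assume that all points of $Y$ have the same one. Let $\mathcal D$ consist of the finite sets of histories which are contained in $\Gamma(y)$ for some $y\in Y$. By Lemma \ref{hist}, $\mathcal D$ is downward closed. By Lemma \ref{wqo}, it is a union of directed downward closed sets $\mathcal I_1,\ldots,\mathcal I_r$.

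For each $j$, consider the conditions $y\in Y$ and $y\in\val t$ for $t\in\bigcup\mathcal I_j$. They are finitely satisfiable, since $\mathcal I_j$ is a directed subset of $\mathcal D$. By saturation, some point $y_j$ satisfies all of them.

Let $y\in Y$. The finite subsets of $\Gamma(y)$ all lie in a single $\mathcal I_j$. Otherwise we could choose one outside each $\mathcal I_j$, and their union would lie outside $\mathcal D$. Thus $\Gamma(y)\subseteq\Gamma(y_j)$, and we may take $B(Y)=\{y_1,\ldots,y_r\}$.
\endproof

\begin{lemma}\label{compre}
Every model based on commuting preorders has a $\Sigma$-replica based on commuting preorders.
\end{lemma}

\proof
Define preorders on $W$ by
\begin{align*}
xR^*y&\iff H(x)\subseteq H(y)\text{ and }\Gamma(x)\subseteq\Gamma(y),\\
xS^*y&\iff V(x)\subseteq V(y)\text{ and }\Gamma(x)\subseteq\Gamma(y).
\end{align*}
By Lemma \ref{hist}, $R\subseteq R^*$ and $S\subseteq S^*$. Call two points equivalent if they agree on $\tp$ and $\Gamma$, and choose a representative $\bar x$ for the class of each $x$. Both new relations respect this equivalence.

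The {\em offspring} of a representative $c$ are the points $\bar y$ with
\[y\in B(\{z:zSc\})\cup B(\{z:zRc\}).\]
Let $W^*$ be the closure of $\{\bar x:x\in B(W)\}$ under offspring. Our replica is $\langle W^*,R^*,S^*\rangle$, with the valuation inherited from $\mathfrak M$.

To see that $W^*$ is finite, we show that each representative $c$ generates a finite set. We use induction on $\Gamma(c)$ under strict inclusion, which is well-founded by Lemmas \ref{wqo} and \ref{hist}. Only finitely many representatives $c'$ have $\Gamma(c')=\Gamma(c)$, and each has finitely many offspring. Every such offspring $d$ has $\Gamma(d)\subseteq\Gamma(c)$. So either $d$ is again one of the $c'$, or the induction hypothesis applies to it.

Next we check $\LC$. Let $a,b,c\in W^*$ with $aS^*bR^*c$, so that $\Gamma(a)\subseteq\Gamma(c)$. Given a finite $F\subseteq\Gamma(a)$, let $t$ be the history with root label $(h,H(a))$ whose immediate subtrees are the members of $F$. As $S$ is reflexive, $a\in\val t$, and therefore $c\in\val t$. This means that there is $d$ with $dSc$, $H(a)\subseteq H(d)$ and $F\subseteq\Gamma(d)$. By saturation, a single $d$ works for all $F$. Thus $aR^*dSc$. Choose $y\in B(\{z:zSc\})$ dominating $d$. Then $\bar y\in W^*$ and $aR^*\bar yS^*c$, as required. The proof of $\RC$ is symmetric.

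Finally, we show by induction on formulas that the points of $W^*$ keep their types. Let $x\in W^*$ and $\Dh\psi\in\Sigma$. If $\Dh\psi\in\tp(x)$, choose $y$ satisfying $\psi$ with $xRy$, and $z\in B(W)$ dominating $y$. Then $\bar z\in W^*$, $xR^*\bar z$ and $\psi\in\tp(\bar z)$. If $\Dh\psi\notin\tp(x)$ and $xR^*y$, then $\Dh\psi\notin\tp(y)$, so $\psi\notin\tp(y)$ by the reflexivity of $R$. The case of $\Dv$ is symmetric. Since $B(W)$ realizes every type of $\mathfrak M$, we have a replica.
\endproof

We remove the assumption of reflexivity by a version of the `chessboard' trick used in \cite{products}.

\begin{prop}\label{propcom}
Every model with commuting relations has a $\Sigma$-replica with commuting relations.
\end{prop}

\proof
Let $c,d$ be fresh variables. Define a translation $\psi\mapsto\psi'$ which fixes variables, commutes with the Booleans and satisfies
\[(\Dh\psi)'=\Dh(\neg c\wedge\Dh(c\wedge\psi')),\qquad(\Dv\psi)'=\Dv(\neg d\wedge\Dv(d\wedge\psi')).\]
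A {\em chessboard} is a model $\mathfrak N$ on commuting preorders in which
\[\theta=(\Dv c\to\Bv c)\wedge(\Dh d\to\Bh d)\]
is true everywhere; that is, $c$ is constant along $S$ and $d$ along $R$. Let $\mathfrak N^-$ consist of its points satisfying $c\wedge d$. Put $xR^-y$ if $xRzRy$ for some $z$ refuting $c$, and $xS^-y$ if $xSzSy$ for some $z$ refuting $d$. These relations are transitive, and $\psi$ holds at $x$ in $\mathfrak N^-$ if and only if $\psi'$ holds at $x$ in $\mathfrak N$.

They also commute. Suppose that $xSuSyRzRy'$ witnesses $xS^-yR^-y'$. Four applications of $\LC$ complete this path to a $3\times3$ grid, whose other two sides form a path $xRz_0Rx'Su'Sy'$. By $\theta$, the point $z_0$ refutes $c$, $u'$ refutes $d$, and $x'$ satisfies $c\wedge d$. Thus $xR^-x'S^-y'$. The other direction is symmetric.

Given $\mathfrak M$ on $\langle W,R,S\rangle$, define $\widehat{\mathfrak M}$ on $W\times\{0,1\}^2$ by
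\begin{align*}
(x,i,j)\widehat R(y,i',j')&\iff j=j'\text{ and }\big(xRy,\text{ or }x=y\text{ and }i\leq i'\big),\\
(x,i,j)\widehat S(y,i',j')&\iff i=i'\text{ and }\big(xSy,\text{ or }x=y\text{ and }j\leq j'\big).
\end{align*}
Let $c$ mean $i=1$, let $d$ mean $j=1$, and evaluate the other variables at $x$. These relations are preorders. Two consecutive steps can be exchanged using the commutativity of $R$ and $S$ if they use both $R$ and $S$, and directly otherwise. So $\widehat{\mathfrak M}$ is a chessboard, and $x\mapsto(x,1,1)$ is an isomorphism from $\mathfrak M$ to $\widehat{\mathfrak M}^-$.

Apply Lemma \ref{compre} to $\widehat{\mathfrak M}$ and the subformulas of $\theta$ and of all $\psi'$ with $\psi\in\Sigma$. The resulting replica $\mathfrak N$ satisfies $\theta$ everywhere, and $\mathfrak N^-$ is a $\Sigma$-replica of $\mathfrak M$.
\endproof

\section{Decidability of the proper fragments}\label{secmain}

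We can now prove our main result.

\begin{theorem}\label{main}
Let $\mathsf L_h,\mathsf L_v\in\{\Kf,\Sf\}$ and $\Ax\subseteq\{\LC,\RC,\CR\}$. The following are equivalent:
\begin{enumerate}
\item $\Lambda(\Ax)$ has the finite model property;
\item $\Lambda(\Ax)$ is decidable;
\item $\Ax\neq\{\LC,\RC,\CR\}$.
\end{enumerate}
\end{theorem}

\proof
The first item implies the second because $\Lambda(\Ax)$ is finitely axiomatized. The second implies the third by Theorem \ref{known}.

Assume the third, and let $\varphi$ be consistent with $\Lambda(\Ax)$. Then $\varphi$ is satisfied in a model $\mathfrak M$ on a frame for $\Lambda(\Ax)$. Let $\Sigma$ be the set of its subformulas. There is a $\Sigma$-replica of $\mathfrak M$ satisfying $\Ax$: use Proposition \ref{propexp} if $\RC\notin\Ax$, its mirror image if $\LC\notin\Ax$, and Proposition \ref{propcom} otherwise.

If $\mathsf L_h=\Sf$, replace the horizontal relation of the replica by its reflexive closure. This preserves transitivity and each of $\LC$, $\RC$ and $\CR$. It also preserves types, because a type of $\mathfrak M$ which contains $\psi$ contains $\Dh\psi$ whenever the latter is in $\Sigma$. Do the same vertically if $\mathsf L_v=\Sf$. The result is a finite model of $\varphi$ on a frame for $\Lambda(\Ax)$.
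\endproof

\begin{cor}
The expanding products $(\mathsf L_h\times\mathsf L_v)^{\mathsf e}$ with $\mathsf L_h,\mathsf L_v\in\{\Kf,\Sf\}$ have the finite model property and are decidable. The same holds for the logic of two commuting transitive relations and for that of two commuting preorders.
\end{cor}

\section{Dynamic topological logic of monoid actions}\label{secdtl}

In $\mathcal{DTL}$, `henceforth' quantifies over the iterates of one continuous map. Here we allow any monoid of maps.

\begin{definition}
A {\em monoid system} is a topological space $X$ with a set $\mathcal M$ of continuous self-maps which contains the identity and is closed under composition. We interpret $\Bv$ as interior, and put $\val{\Bh\varphi}=\bigcap_{f\in\mathcal M}f^{-1}\val\varphi$.

The system is {\em Alexandroff} if arbitrary intersections of open sets are open, and {\em open} if every $f\in\mathcal M$ is an open map.
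\end{definition}

\begin{theorem}
Let $\mathsf L_h=\mathsf L_v=\Sf$.
\begin{enumerate}
\item The logic of all monoid systems is $\Lambda(\{\CR\})$.
\item The logic of Alexandroff monoid systems is $\Lambda(\{\LC,\CR\})$.
\item The logic of open monoid systems is $\Lambda(\{\RC,\CR\})$.
\item The logic of open Alexandroff monoid systems is $\Lambda(\{\LC,\RC,\CR\})$.
\end{enumerate}
Hence the first three logics are decidable, and the fourth is not.
\end{theorem}

\proof
Both modalities satisfy $\Sf$. The set $\val{\Bh\Dv p}$ is closed and contains $\val{\Bh p}$, which gives $\CR$. In an Alexandroff system $\val{\Bh\Bv p}$ is an open subset of $\val{\Bh p}$, which gives $\LC$. In an open system, each $f$ sends $\val{\Bv\Bh p}$ to an open subset of $\val p$, which gives $\RC$.

For completeness we adapt the limit models of \cite{nondet}. Let $\CR\in\Ax$. By the L\"owenheim--Skolem theorem, it suffices to consider a countable frame $\langle W,R,S\rangle$ for $\Lambda(\Ax)$. Give $W$ the topology of $S$-upward closed sets. Let $X$ consist of all $\sigma:\omega^{<\omega}\to W$ such that, for each $u$, the values $\sigma(un)$ with $n<\omega$ list the $R$-successors of $\sigma(u)$, each infinitely often. The shifts $f_u(\sigma)(v)=\sigma(uv)$ form a monoid. As basic open sets take
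\[U(\sigma,F)=\{\tau\in X:\sigma(u)S\tau(u)\text{ for all }u\in F\}.\]
Here $F=\omega^{<\omega}$ if $\LC\in\Ax$, in which case $X$ is Alexandroff. Otherwise $F$ ranges over the finite non-empty sets closed under prefixes. The shifts are continuous, and so is the surjection $\pi(\sigma)=\sigma(\varepsilon)$.

We claim that if $\sigma(u)Sy$, the $R$-successors of $y$ can be listed as $y_0,y_1,\ldots$, each infinitely often, so that $\sigma(un)Sy_n$ whenever $un\in F$. Moreover, one entry meeting these requirements may be prescribed. If $F$ is finite, use $\CR$ for the finitely many constrained entries. Otherwise, for each $y'$ with $yRy'$, use $\LC$ to find $x'$ with $\sigma(u)Rx'Sy'$, and reserve for $y'$ infinitely many indices $n$ with $\sigma(un)=x'$. These countably many sets can be chosen disjoint and avoiding the prescribed index. Use $\CR$ for the remaining entries.

By recursion using the claim, if $\pi(\sigma)Sy$ then some $\tau\in U(\sigma,F)$ has $\pi(\tau)=y$. So $\pi$ is open as well as continuous. Also, the points $\pi(f_u(\sigma))$ are exactly the $R$-successors of $\pi(\sigma)$. Hence pulling back a valuation along $\pi$ preserves the truth of all formulas.

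It remains to see that $f_u$ is open when $\RC\in\Ax$. Let $u\in F$ and $\tau\in U(f_u(\sigma),\{v:uv\in F\})$. We need $\sigma'\in U(\sigma,F)$ with $f_u(\sigma')=\tau$. Put $\sigma'(uv)=\tau(v)$. Going backwards through the prefixes $wn$ of $u$, use $\RC$ to choose $\sigma'(w)$ with $\sigma(w)S\sigma'(w)R\sigma'(wn)$. Fill in all other values by the claim.
\endproof

\section{Lower bounds and the tangled closure}\label{seclow}

Our constructions give no explicit bound on the size of a replica. We now show that any such bound must be very large, and that decidability is lost in the polyadic language. We work with preorders and write $\boxplus$ for $\Bh\Bv$. Under $\LC$, the formula $\boxplus\varphi$ says that $\varphi$ holds at all points reachable by $R$ and $S$.

A {\em lossy channel machine} has a finite set of states, a finite alphabet $\Delta$, and transitions $(q,!a,q')$ and $(q,?a,q')$. A configuration is a pair $(q,u)$ with $u\in\Delta^*$. The first kind of transition writes $a$ at the end of $u$, and the second reads and removes $a$ at its beginning. In each step, any letters may be lost before and after the operation. Whether a state $q_f$ is reachable from $(q_0,\varepsilon)$ is complete for the class $\mathbf F_{\omega^\omega}$, and so is not decidable in multiply recursive time \cite{cs,schmitz}.

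Treat states, letters, a separator $\#$ and a flag $e$ as variables. Let ${\tt Machine}$ be the conjunction of the following formulas, each prefixed by $\boxplus$:
\begin{align*}
&(a\to\Bh a)\wedge(\Dv e\to\Bv e)&&\text{for }a\in\Delta\cup\{\#\},\\
&q\to\Bv(a\to\Bv(\#\to q'))&&\text{for each }(q,?a,q'),\\
&q\to\Dh\big(e\wedge\Bv\Dv a\wedge\Dh(\neg e\wedge\Bv\Dv\#\wedge q')\big)&&\text{for each }(q,!a,q').
\end{align*}
A point $x$ {\em carries} $(q,a_1\ldots a_n)$ if it satisfies $q$ and begins an $S$-chain whose points satisfy $\#,a_1,\#,\ldots,a_n,\#$, in this order.

\begin{lemma}\label{step}
In a model satisfying $\LC$ and $\CR$, suppose that $x$ satisfies ${\tt Machine}$ and carries a configuration. The result of any step from this configuration is carried by a point $x'$ satisfying ${\tt Machine}$. For a read we have $xSx'$. For a write we have $xRzRx'$, where $e$ is true at $z$ and false at $x'$.
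\end{lemma}

\proof
To lose a letter, delete it and the following separator from the chain. To read, move to the separator following the first letter. To write $a$, take the two witnesses $z,x'$ given by the last formula. By $\CR$, the chain can be copied to start at $z$, keeping its letters, and it can then be extended by $a$. Copy it again to start at $x'$, and extend it by $\#$.
\endproof

\begin{theorem}\label{lower}
If $\Ax$ has exactly two elements, then $\Lambda(\Ax)$ is $\mathbf F_{\omega^\omega}$-hard. Thus no multiply recursive function bounds the size of the smallest model of a satisfiable formula.
\end{theorem}

\proof
Replacing $\Diamond\psi$ by $\psi\vee\Diamond\psi$ reduces the reflexive case to the others. By symmetry, two sets of axioms remain.

Let $\Ax=\{\LC,\CR\}$. By Lemma \ref{step}, if $q_f$ is reachable then $q_0\wedge\#\wedge{\tt Machine}\wedge\boxplus\neg q_f$ is unsatisfiable. If it is not reachable, we satisfy this formula on an expanding frame. The times are the prefixes $v$ of words in $(\Delta\#)^*$, ordered by extension. The column at $v$ is a chain spelling $\#v$, and $e$ is true when $|v|$ is odd. Make $q$ true at $(v,x)$ when $|v|$ is even, $x$ is a separator, and $(q,u)$ is reachable, where $u$ is the word of letters from $\Delta$ above $x$. The read formulas hold because letters may be lost. The write formulas are witnessed at the times $va$ and $va\#$.

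For $\Ax=\{\LC,\RC\}$, first replace the channel by two lossy stacks. Keep its content on the first stack, above a bottom marker, and write by pushing. To read $a$, push a marker on the second stack and transfer some letters to it. Then pop $a$ and the marker from the first stack, restore that marker, and transfer letters back until the second marker is popped. If a marker is lost the routine cannot finish, so the same original states are reachable.

Give the stacks disjoint alphabets, with separators $\#_1,\#_2$. For the first stack use $\Dv a\to\Bv a$ for each of its letters and for $\#_1$, together with
\[q\to\Dh(a\wedge\Dh(\#_1\wedge q'))\qquad\text{and}\qquad\#_1\wedge\Dh(a\wedge\Dh q)\to q'\]
for transitions pushing and popping $a$, respectively. Use the mirror images for the second stack. Prefix these formulas by $\boxplus$, and add $q_0\wedge\#_1\wedge\#_2\wedge\boxplus\neg q_f$.

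In any model, each reachable configuration is represented by a rectangular grid of points reachable from the root. Its rows are $R$-chains spelling the first stack with separators, its columns are $S$-chains spelling the second, and its last corner satisfies the state. Indeed, a push on the first stack adds two columns by $\LC$, a pop removes the last two, and a loss removes the column of a letter and the one before it. The second stack uses $\RC$ in the same way. So the formula is unsatisfiable if $q_f$ is reachable. Otherwise, take the product of the two prefix trees of words $\#_ia_1\#_ia_2\ldots$, and let a pair of words satisfy the last symbol of each. Let it satisfy $q$ when both words end in separators and, with $q$, describe a reachable configuration. This is a model of the formula.
\endproof

On a preorder $R$, the tangled closure $\Dh\{\varphi,\psi\}$ of \cite{dtlaxiom,nonfin} holds at $x$ if and only if there is an infinite $R$-chain from $x$ on which each of $\varphi,\psi$ holds infinitely often. With it we can express termination from all inputs, which is undecidable for lossy machines \cite{mayr}. We include a proof of the version we need.

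\begin{lemma}\label{term}
Given a lossy channel machine and $\Delta_0\subseteq\Delta$, it is undecidable whether all runs from all configurations $(q_0,u)$ with $u\in\Delta_0^*$ are finite.
\end{lemma}

\proof
It is undecidable whether a finite length-preserving string rewriting system has an infinite derivation \cite{caron}. Given such a system over $\Delta_0$, with non-empty rules, let $\Delta_1$ be a disjoint copy of $\Delta_0$. The machine performs passes of alternating parity, starting with $0$. A pass of parity $i$ reads letters of $\Delta_i$ and writes their copies in $\Delta_{1-i}$. Exactly once in each pass, it instead reads the left side of a rule and then writes the right side, in the corresponding alphabets. An infinite derivation gives an infinite run without losses.

Conversely, consider an infinite run. Each pass is finite, since it consumes letters of $\Delta_i$ and writes none. The length of the channel between passes does not increase, so eventually nothing is lost. By induction, a pass of parity $i$ starts with a word in $\Delta_{1-i}^*\Delta_i^*$, and its first step loses the part in $\Delta_{1-i}$. So this part is eventually always empty. From then on, each pass consumes the whole word and rewrites it by one rule.
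\endproof

Recall that the frames for $\mathsf{Grz}$ and $\mathsf{GL}$ are the reflexive and the strict partial orders, respectively, with no infinite strictly ascending chain.

\begin{theorem}\label{tangle}
Satisfiability over expanding frames for $(\Sf\times\Sf)^{\mathsf e}$ is undecidable in the language extended by the binary tangled closure $\Dh\{\varphi,\psi\}$. In the original language, $(\mathsf{Grz}\times\Sf)^{\mathsf e}$ and $(\mathsf{GL}\times\Kf)^{\mathsf e}$ are undecidable.
\end{theorem}

\proof
Take new variables $s$ and $\hat a$, where $a$ ranges over $\Delta_0\cup\{\#\}$. Let ${\tt Input}$ be the conjunction of
\[\Bv\Dv\hat a,\qquad\boxplus(\hat a\to\Bh\hat a),\qquad\boxplus(\hat a\wedge\Dv s\to a)\]
for all such $a$, together with $\Bv(\hat\#\to\Dh s)$ and $\boxplus(\hat\#\wedge\Dv s\to q_0)$. We claim that
\[{\tt Input}\wedge{\tt Machine}\wedge\neg\Dh\{e,\neg e\}\]
is satisfiable if and only if all runs considered in Lemma \ref{term} are finite.

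Suppose that $r$ satisfies ${\tt Input}\wedge{\tt Machine}$ and that there is an infinite run from $(q_0,a_1\ldots a_n)$. Choose an $S$-chain above $r$ spelling $\hat\#,\hat a_1,\ldots,\hat a_n,\hat\#$. Its last point has an $R$-successor satisfying $s$. Copying the chain by $\LC$, we obtain $rRr_0Sx$, where $x$ carries the initial configuration. Follow the run using Lemma \ref{step}. It contains infinitely many writes, since reading shortens the channel. Whenever the path takes an $R$-step to a point $z$, use $\LC$ to choose $r_{i+1}$ with $r_iRr_{i+1}Sz$. As $e$ is constant along $S$, it alternates on $r_1Rr_2R\cdots$. Thus $r$ satisfies $\Dh\{e,\neg e\}$.

Now suppose that all the runs are finite. By K\"onig's lemma, those starting from words of length at most $n$ have length at most some $N_n$. We define an expanding frame. Its least time has column $\langle\omega,\leq\rangle$. The even points satisfy $\hat\#$, and each odd point satisfies one $\hat a$ with $a\in\Delta_0$, every $a$ being used infinitely often. These values never change.

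The other times are the pairs $(n,v)$, where $n$ is even and $v$ is a prefix of a word in $(\Delta\#)^*$ with $|v|\leq2N_n$. For fixed $n$ they are ordered by extension. The column at $(n,v)$ is the ordinal $\omega+|v|$. Each point $x\leq n$ satisfying $\hat a$ also satisfies $a$, the points from $\omega$ on spell $v$, and the other points have no letter. The variable $s$ holds only at the point $n$ at time $(n,\varepsilon)$, and $e$ holds when $|v|$ is odd.

Let $u$ be the word of letters from $\Delta$ above $x$ at time $(n,v)$. Make $q$ true there when $|v|$ is even, $x$ satisfies $\#$, and $(q,u)$ is reached in at least $|v|/2$ steps from some $(q_0,u_0)$ with $u_0\in\Delta_0^*$ and $|u_0|\leq n$. Then ${\tt Input}$ holds at the root. So does ${\tt Machine}$, as in Theorem \ref{lower}; the times needed for a write exist because the extended run gives $|v|/2+1\leq N_n$. There is no infinite strictly ascending chain of times, so $\Dh\{e,\neg e\}$ is false. This proves the claim.

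The times just constructed form a $\mathsf{Grz}$-frame, and $\Dh\{e,\neg e\}$ is false whenever the times form such a frame. Hence ${\tt Input}\wedge{\tt Machine}$ gives the reduction for $(\mathsf{Grz}\times\Sf)^{\mathsf e}$. For $(\mathsf{GL}\times\Kf)^{\mathsf e}$, replace each $\Diamond\psi$ by $\psi\vee\Diamond\psi$ and make the orders in our model strict.
\endproof

\section{Concluding remarks}

For $\mathcal{DTL}$, the tangled closure made a complete axiomatization possible. For $(\Sf\times\Sf)^{\mathsf e}$, the ordinary language already has a finite axiomatization and finite models, and a temporal tangled closure destroys decidability. We do not know whether this extension has a natural infinite axiomatization.

Theorem \ref{lower} gives only a lower bound, and we have not determined the exact complexity of our logics. We also leave open the case of three commuting preorders. There, a step back along one relation would have to preserve information along both of the others, and the proof of Lemma \ref{hist} no longer applies.

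\end{document}
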